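\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\field}{\Bbbk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JF}{\mathsf{JF}^{\mathsf T}}
\newcommand{\Mat}{\mathsf{Mat}_{\alpha,\beta}}
\newcommand{\Tab}{\mathcal{T}_{\alpha,\beta}}
\newcommand{\wt}{\operatorname{wt}_q}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\pf}{\mathsf{p}}
\newcommand{\pb}{\tilde{\mathsf{p}}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\Qt}{\mathsf{Q}}
\newcommand{\Bu}{\mathsf{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

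\title[The $q$-Burge correspondence and triangularity]{The \lowercase{$q$}-Burge correspondence, Jordan forms, and triangularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 60C05, 15B33, 05A30}

\begin{document}

\begin{abstract}
The $q$-Burge correspondence of Karp and Thomas is a probabilistic bijection which proves the Cauchy identity for $q$-Whittaker functions, and which tends to the classical Burge correspondence as $q\to0$. We give a short, elementary proof of their theorem. The main point is that the matrix of transition probabilities is triangular for every $q$. Since it is also doubly stochastic up to an error $O(q)$, its limit is forced. This argument replaces the theorems of Rosso, Poljak, and Lang--Weil used in the original proof. We also shorten the underlying enumeration, in which a single stabilizer computation takes the place of both Schubert cells and centralizers of nilpotent matrices.
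\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

\noindent Write $(q)_m:=(1-q)(1-q^2)\cdots(1-q^m)$. The \emph{$q$-Whittaker functions} $W_\lambda(\mathbf x;q)=\sum_T\wt(T)\mathbf x^T$ are weighted sums over the semistandard tableaux $T$ of shape $\lambda$ (the weights are recalled in Section~\ref{sec_notation}). They satisfy Macdonald's \emph{Cauchy identity} \cite[VI.(4.13)]{Mac95}
\begin{equation}\label{cauchy}
\prod_{i,j\ge1}\prod_{d\ge0}\frac1{1-x_iy_jq^d}=\sum_\lambda\frac{W_\lambda(\mathbf x;q)W_\lambda(\mathbf y;q)}{\prod_{i\ge1}(q)_{\lambda_i-\lambda_{i+1}}}.
\end{equation}
Fix weak compositions $\alpha=(\alpha_1,\dots,\alpha_k)$ and $\beta=(\beta_1,\dots,\beta_l)$ of $n$. Let $\Mat$ be the set of nonnegative-integer matrices with row sums $\alpha$ and column sums $\beta$. Let $\Tab$ be the set of pairs $(T,T')$ of semistandard tableaux with contents $\alpha$ and $\beta$ and a common shape $\lambda$. We give these objects the weights
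\[
\psi(M):=\frac1{\prod_{i,j}(q)_{M_{i,j}}}\qquad\text{and}\qquad
\tilde\psi(T,T'):=\frac{\wt(T)\wt(T')}{\prod_{i\ge1}(q)_{\lambda_i-\lambda_{i+1}}}.
\]
By Euler's formula $\prod_{d\ge0}(1-zq^d)^{-1}=\sum_{m\ge0}z^m/(q)_m$, comparing coefficients of $\mathbf x^\alpha\mathbf y^\beta$ turns \eqref{cauchy} into
\begin{equation}\label{cauchy_coefficient}
\sum_{M\in\Mat}\psi(M)=\sum_{(T,T')\in\Tab}\tilde\psi(T,T').
\end{equation}
At $q=0$ every weight is $1$, and \eqref{cauchy_coefficient} is explained by the \emph{Burge correspondence} \cite{Bur74}, a bijection $\Bu:\Mat\to\Tab$ defined by column insertion. For general $q$ one asks instead for a \emph{probabilistic bijection} (cf.\ \cite{BP19}). This consists of a probability distribution $\pf_M$ on $\Tab$ for each $M$, and a probability distribution $\pb_{T,T'}$ on $\Mat$ for each $(T,T')$, such that
\begin{equation}\label{reversibility}
\psi(M)\,\pf_M(T,T')=\tilde\psi(T,T')\,\pb_{T,T'}(M).
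\end{equation}
Summing \eqref{reversibility} gives \eqref{cauchy_coefficient}. Matveev and Petrov \cite{MP17} found such distributions by randomizing insertion. We are concerned with a different construction, due to Karp and Thomas \cite{KT22}, which uses linear algebra over the field $\field$ with $1/q$ elements.

We need some terminology to describe it. For a nilpotent endomorphism $N$, let $\JF(N)$ be the partition $\lambda$ with
\[
\lambda_1+\cdots+\lambda_r=\dim\ker(N^r)\quad\text{for all }r\ge1.
\]
Its columns are the sizes of the Jordan blocks of $N$. A \emph{partial flag of type $\alpha$} is a chain of subspaces $0=F_0\subseteq\cdots\subseteq F_k=\field^n$ with $\dim(F_i/F_{i-1})=\alpha_i$. It is \emph{strictly compatible} with $N$ if $N(F_i)\subseteq F_{i-1}$ for $1\le i\le k$. In that case $\JF(N;F)$ denotes the tableau whose entries $\le i$ fill the shape $\JF(N|_{F_i})$; it is semistandard by Lemma~\ref{one_step}. Finally, flags $F$ and $F'$ have \emph{relative position} $M$ if
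\begin{equation}\label{relative_position}
\dim(F_i\cap F'_j)=\sum_{i'\le i,\ j'\le j}M_{i',j'}\quad\text{for all }i,j.
\end{equation}

\begin{thm}[{Karp and Thomas \cite[Theorem 1.2]{KT22}}]\label{main}
Let $1/q$ be a prime power, let $M\in\Mat$, and let $(T,T')\in\Tab$ have shape $\lambda$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Fix $(F,F')$ in relative position $M$, and choose $N$ uniformly among the endomorphisms strictly compatible with both flags. The probability $\pf_M(T,T')$ that
\begin{equation}\label{tableaux_condition}
\JF(N;F)=T\quad\text{and}\quad\JF(N;F')=T'
\end{equation}
is independent of $(F,F')$, and $\pf$ is the forward half of a probabilistic bijection.
\item Fix a nilpotent $N$ with $\JF(N)=\lambda$, and choose $(F,F')$ uniformly among the pairs of flags which are strictly compatible with $N$ and satisfy \eqref{tableaux_condition}. The probability $\pb_{T,T'}(M)$ that their relative position is $M$ is independent of $N$, and $\pb$ is inverse to $\pf$, meaning that \eqref{reversibility} holds.
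\item We have $\pf_M(T,T')=\pf_{M^{\mathsf T}}(T',T)$ and $\pb_{T,T'}(M)=\pb_{T',T}(M^{\mathsf T})$.
\item As $q\to0$, both $\pf_M(T,T')$ and $\pb_{T,T'}(M)$ tend to $1$ if $\Bu(M)=(T,T')$, and to $0$ otherwise.
\end{enumerate}
\end{thm}

Since \eqref{cauchy_coefficient} is an identity of rational functions, it follows for all $q$. The pair $(\pf,\pb)$ is called the \emph{$q$-Burge correspondence}.

Our purpose is to give a simpler proof of Theorem~\ref{main}. Beyond basic linear algebra and counting, the only fact we assume is that $\Bu$ is a bijection. The key result is the following statement, which involves no limit and no genericity. For a semistandard tableau $T$, let $T^{(i)}$ be the shape formed by its entries $\le i$. For $T$ and $U$ of the same content, write $T\trianglerighteq U$ if
\[
T^{(i)}_1+\cdots+T^{(i)}_r\ \ge\ U^{(i)}_1+\cdots+U^{(i)}_r\quad\text{for all }i,r.
\]

\begin{thm}\label{triangularity}
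Let $(F,F')$ have relative position $M$, and write $\Bu(M)=(\Pt(M),\Qt(M))$. Then every $N$ strictly compatible with $F$ and $F'$ satisfies
\[
\JF(N;F)\trianglerighteq\Pt(M)\quad\text{and}\quad\JF(N;F')\trianglerighteq\Qt(M).
\]
\end{thm}

Thus $\pf$ is a triangular matrix once its rows and columns are matched by $\Bu$ and suitably ordered. Its row sums are $1$, and by \eqref{reversibility} its column sums tend to $1$ as $q\to0$. The only triangular doubly stochastic matrix is the identity, and part (iv) follows.

\begin{eg}
Let $\alpha=\beta=(2,2)$. For $0\le m\le2$, let $M_m:=\left[\begin{smallmatrix}m&2-m\\2-m&m\end{smallmatrix}\right]$, and let $T_m$ be the tableau of shape $(4-m,m)$ and content $(2,2)$. Then $\Bu(M_m)=(T_m,T_m)$ and $T_0\trianglerighteq T_1\trianglerighteq T_2$. For flags in relative position $M_m$, a strictly compatible $N$ is an arbitrary map $\field^4/(F_1+F'_1)\to F_1\cap F'_1$ between $m$-dimensional spaces. If it has rank $r$, then both tableaux equal $T_r$. Hence
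\[
\big(\pf_{M_m}(T_r,T_r)\big)_{0\le m,r\le2}=\begin{bmatrix}1&0&0\\ q&1-q&0\\ q^4&q(1+q)(1-q^2)&(1-q)(1-q^2)\end{bmatrix}.
\]
Here Theorem~\ref{triangularity} just says that an $m\times m$ matrix has rank at most $m$.
\end{eg}

Let us compare this with earlier work. Karp and Thomas prove part (iv) in \cite[Section 7.2]{KT22} from Rosso's theorem \cite{Ros12} on generic pairs of partial flags, which in turn rests on the theorem of Spaltenstein \cite{Spa82} and Steinberg \cite{Ste88} for complete flags (see also \cite{vL00}). To pass to finite fields of varying characteristic, they use a theorem of Poljak \cite{Pol89} and a point-counting estimate, namely that of Lang and Weil \cite{LW54} or one derived from an affine paving. Another known route to Steinberg's theorem, surveyed by Britz and Fomin \cite[Section 6]{BF01}, combines Greene's theorem on insertion \cite{Gre74} with the theorem of Gansner \cite{Gan81} and Saks \cite{Sak86} on generic nilpotent matrices supported on a poset. On either route, one must determine what happens generically.

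Our route needs only an upper bound on ranks. The two lemmas behind Theorem~\ref{triangularity} are known: one is an inequality from Greene's theorem, and the other is the inequality in the Gansner--Saks theorem which holds for all matrices. Each has a short direct proof, which we include. The step we have not found in the literature is that \eqref{reversibility} then forces these bounds to be attained with probability $1-O(q)$.

For parts (i)--(iii) we keep the strategy of \cite{KT22}, which is to count triples $(F,F',N)$ in two ways, and our count of flags with a given tableau is essentially the one given there. The saving is that we do not need the Schubert decomposition, the enumeration of parabolic orbits, or the centralizer of a nilpotent matrix. One stabilizer computation (Proposition~\ref{matrix_count}) does the work of all three.

\subsection*{Outline}
Section~\ref{sec_notation} fixes notation. We count triples by relative position in Section~\ref{sec_pairs}, and by tableaux in Section~\ref{sec_jordan}. Parts (i)--(iii) of Theorem~\ref{main} follow in Section~\ref{sec_qburge}. Section~\ref{sec_limit} contains the proofs of Theorem~\ref{triangularity} and of part (iv).

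\section{Notation and background}\label{sec_notation}

\noindent In this section, we define the weights and the sets to be counted, and record the one enumerative fact on which the counts are based.

\subsection{Weights}
For $0\le d\le a$, and for a semistandard tableau $T$, set
\[
\qbinom ad:=\frac{(q)_a}{(q)_d(q)_{a-d}}\qquad\text{and}\qquad
\wt(T):=\prod_{i,j\ge1}\qbinom{T^{(j)}_i-T^{(j)}_{i+1}}{T^{(j)}_i-T^{(j-1)}_i}.
\]
Note that $\psi(M)$ and $\tilde\psi(T,T')$ are rational functions of $q$ with value $1$ at $q=0$. For a weak composition $\gamma$, we put $|\gamma|:=\sum_i\gamma_i$ and $\sigma(\gamma):=\frac12\sum_i\gamma_i^2$.

\subsection{Triples}
A \emph{triple} $(F,F',N)$ consists of two partial flags in $\field^n$ and an endomorphism strictly compatible with both. Let $\Upsilon_M$ be the set of triples whose flags have relative position $M$, let $\Upsilon^{T,T'}$ be the set of triples satisfying \eqref{tableaux_condition}, and let $\Upsilon_M^{T,T'}$ be their intersection. The group $\GL_n=\GL(\field^n)$ acts on each of these sets by $g\cdot(F,F',N)=(gF,gF',gNg^{-1})$.

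\subsection{Injective maps}
Recall that $|\field|=1/q$.

\begin{lem}\label{injections}
Let $0\le d\le a$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A uniformly random linear map $\field^d\to\field^a$ is injective with probability $(q)_a/(q)_{a-d}$.
\item Let $Y$ have codimension $a$ in a space $X$ of dimension $x$. Then $X$ has exactly $q^{-d(x-d)}\qbinom ad$ subspaces of dimension $d$ which meet $Y$ trivially.
\end{enumerate}
\end{lem}

\begin{proof}
A random vector of $\field^a$ avoids a given $s$-dimensional subspace with probability $1-q^{a-s}$. Multiplying over $0\le s<d$ gives (i). By (i), there are $q^{-dx}(q)_a/(q)_{a-d}$ lists of $d$ vectors in $X$ which are independent modulo $Y$, and each $d$-dimensional space has $q^{-d^2}(q)_d$ ordered bases. Dividing gives (ii).
\end{proof}

\section{Pairs of partial flags}\label{sec_pairs}

\noindent In this section, we count $\Upsilon_M$. We use a basis adapted to both flags, whose existence is standard (cf.\ \cite{Ros12}).

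\begin{defn}
Given $M$, place $M_{i,j}$ distinct \emph{balls} in position $(i,j)$, and let $\X_M$ be the set of all the balls. We partially order $\X_M$ by
\[
a\prec b\quad\Longleftrightarrow\quad\row(a)<\row(b)\ \text{ and }\ \col(a)<\col(b).
\]
A basis $(e_b)_{b\in\X_M}$ of $\field^n$ is \emph{adapted} to $(F,F')$ if $F_i=\langle e_b:\row(b)\le i\rangle$ and $F'_j=\langle e_b:\col(b)\le j\rangle$ for all $i,j$.
\end{defn}

\begin{lem}\label{adapted}
Every pair of flags of types $\alpha$ and $\beta$ has a relative position $M\in\Mat$, and an adapted basis indexed by $\X_M$. For each $M\in\Mat$, the pairs in relative position $M$ form a single $\GL_n$-orbit.
\end{lem}

\begin{proof}
Put $U_{i,j}:=F_i\cap F'_j$. Choose a complement $C_{i,j}$ to $U_{i-1,j}+U_{i,j-1}$ in $U_{i,j}$, and let $M_{i,j}:=\dim C_{i,j}$. Since $U_{i-1,j}\cap U_{i,j-1}=U_{i-1,j-1}$, we have
\[
M_{i,j}=\dim U_{i,j}-\dim U_{i-1,j}-\dim U_{i,j-1}+\dim U_{i-1,j-1},
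\]
and summing gives \eqref{relative_position}. By induction, $U_{i,j}$ is spanned by the $C_{i',j'}$ with $i'\le i$ and $j'\le j$. As the dimensions of all the $C_{i,j}$ add up to $n$, their bases together form an adapted basis. Conversely, any basis indexed by $\X_M$ defines a pair in relative position $M$, and $\GL_n$ is transitive on bases.
\end{proof}

In an adapted basis, $N$ is strictly compatible with both flags if and only if
\begin{equation}\label{support}
Ne_b\in\langle e_a:a\prec b\rangle\quad\text{for all }b.
\end{equation}

\begin{prop}\label{matrix_count}
For $M\in\Mat$, we have $|\Upsilon_M|=|\GL_n|\,q^{\sigma(\alpha)+\sigma(\beta)}\,\psi(M)$.
\end{prop}

\begin{proof}
Fix $(F,F')$ in relative position $M$ and an adapted basis, and let $d$ be the number of pairs $a\prec b$. By \eqref{support}, there are $q^{-d}$ choices of $N$.

The stabilizer of $(F,F')$ consists of the invertible matrices supported on the pairs $(a,b)$ with $\row(a)\le\row(b)$ and $\col(a)\le\col(b)$. Of these pairs, $d$ have both inequalities strict, $\frac12(\sum\alpha_i^2+\sum M_{i,j}^2)$ have $\row(a)=\row(b)$, and the remaining $\frac12(\sum\beta_j^2-\sum M_{i,j}^2)$ have $\row(a)<\row(b)$ and $\col(a)=\col(b)$. The total is $d+\sigma(\alpha)+\sigma(\beta)$. When the positions $(i,j)$ are ordered lexicographically, the matrices with this support are block triangular, with unconstrained diagonal blocks of sizes $M_{i,j}$. By Lemma~\ref{injections}(i), the proportion of them which are invertible is $\prod(q)_{M_{i,j}}=1/\psi(M)$. So the stabilizer has order $q^{-d-\sigma(\alpha)-\sigma(\beta)}/\psi(M)$. The result follows from the orbit-stabilizer theorem, since $q^{-d}$ cancels.
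\end{proof}

\section{Jordan forms and tableaux}\label{sec_jordan}

\noindent In this section, we count $\Upsilon^{T,T'}$, by choosing first $N$ and then the two flags.

\subsection{Nilpotent endomorphisms}
The following classical formula (cf.\ \cite[Section II.1]{Mac95}) comes from the diagonal case of Proposition~\ref{matrix_count}.

\begin{cor}\label{nilpotent_count}
For a partition $\lambda$ of $n$, the number of nilpotent endomorphisms $N$ of $\field^n$ with $\JF(N)=\lambda$ is $|\GL_n|\,q^{2\sigma(\lambda)}/\prod_{i\ge1}(q)_{\lambda_i-\lambda_{i+1}}$.
\end{cor}

\begin{proof}
Let $D$ be the diagonal matrix with entries $\lambda_1,\lambda_2,\dots$, so that $\Upsilon_D$ consists of the triples $(F,F,N)$ with $F$ of type $\lambda$. The endomorphisms to be counted correspond to those triples with $F_i=\ker(N^i)$ for all $i$. This condition holds exactly when all the induced maps $F_{i+1}/F_i\to F_i/F_{i-1}$ are injective. For fixed $F$ and uniformly random $N$, these maps are independent and uniform, being distinct blocks of the matrix of $N$. By Lemma~\ref{injections}(i), the answer is $|\Upsilon_D|\prod_i(q)_{\lambda_i}/(q)_{\lambda_i-\lambda_{i+1}}$. Now apply Proposition~\ref{matrix_count}.
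\end{proof}

\subsection{Flags with a given tableau}
The next lemma evaluates a well-known Hall polynomial \cite[Section II.4]{Mac95}. Both it and its corollary appear in \cite[Section 5.2]{KT22}.

\begin{lem}\label{one_step}
Let $N$ be a nilpotent endomorphism of $V$ with $\JF(N)=\lambda$. If $N(V)\subseteq W\subseteq V$, then $\mu:=\JF(N|_W)$ satisfies $\lambda_{i+1}\le\mu_i\le\lambda_i$ for all $i$, so that $\lambda/\mu$ is a horizontal strip. Each such $\mu$ arises from exactly
\[
q^{\sigma(\mu)-\sigma(\lambda)+\frac12(|\lambda|-|\mu|)^2}\prod_{i\ge1}\qbinom{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i}
\]
subspaces $W$.
\end{lem}

\begin{proof}
Let $K_i$ and $Z$ be the images of $\ker(N^i)$ and $W$ in $V/N(V)$, and put $Z_i:=Z\cap K_i$. Since $W\supseteq N(V)$, the map $W\cap\ker(N^i)\to Z_i$ is onto. Its kernel is $N(\ker(N^{i+1}))$, which has dimension $\lambda_2+\cdots+\lambda_{i+1}$. Therefore
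\[
\dim(Z_i/Z_{i-1})=\mu_i-\lambda_{i+1}\quad\text{and}\quad\dim(K_i/K_{i-1})=\lambda_i-\lambda_{i+1},
\]
the second formula being the case $W=V$ of the first. The inequalities follow, because $Z_i/Z_{i-1}$ embeds in $K_i/K_{i-1}$.

Now fix $\mu$, and put $\delta_i:=\lambda_i-\mu_i$. Choosing $W$ amounts to choosing $Z_1,Z_2,\dots$ in turn, where $Z_i/Z_{i-1}$ is any subspace of $K_i/Z_{i-1}$ of dimension $\mu_i-\lambda_{i+1}$ meeting $K_{i-1}/Z_{i-1}$ trivially. Its codimension is $\delta_1+\cdots+\delta_i$. By Lemma~\ref{injections}(ii), the number of choices is the stated product of $q$-binomial coefficients times $q^{-E}$, where
\[
E=\sum_{s\le i}\delta_s(\mu_i-\lambda_{i+1})=\sum_s\delta_s\Big(\mu_s-\sum_{i>s}\delta_i\Big)=\sigma(\mu+\delta)-\sigma(\mu)-\tfrac12|\delta|^2.\qedhere
\]
\end{proof}

\begin{cor}\label{flag_count}
Let $\JF(N)=\lambda$, and let $T$ be semistandard of shape $\lambda$ and content $\alpha$. Then exactly $q^{\sigma(\alpha)-\sigma(\lambda)}\wt(T)$ flags $F$ are strictly compatible with $N$ and have $\JF(N;F)=T$.
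\end{cor}

\begin{proof}
For $j=k,\dots,1$, choose $F_{j-1}$ by applying Lemma~\ref{one_step} to $V=F_j$ and $\mu=T^{(j-1)}$. The $q$-binomial coefficients multiply to $\wt(T)$, and the exponents $\sigma(T^{(j-1)})-\sigma(T^{(j)})+\frac12\alpha_j^2$ sum to $\sigma(\alpha)-\sigma(\lambda)$.
\end{proof}

Multiplying Corollary~\ref{nilpotent_count} by the counts for $T$ and $T'$ from Corollary~\ref{flag_count}, we obtain
\begin{equation}\label{tableau_count}
|\Upsilon^{T,T'}|=|\GL_n|\,q^{\sigma(\alpha)+\sigma(\beta)}\,\tilde\psi(T,T')\quad\text{for all }(T,T')\in\Tab.
\end{equation}

\section{The \texorpdfstring{$q$}{q}-Burge correspondence}\label{sec_qburge}

\noindent In this section, we compare the two counts.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)--(iii)}]
The group $\GL_n$ is transitive on the pairs in relative position $M$ (Lemma~\ref{adapted}), and on the nilpotent endomorphisms with $\JF(N)=\lambda$ (Jordan normal form). As it preserves each of our sets of triples, the two probabilities are independent of the choices made, and
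\[
\pf_M(T,T')=\frac{|\Upsilon_M^{T,T'}|}{|\Upsilon_M|},\qquad
\pb_{T,T'}(M)=\frac{|\Upsilon_M^{T,T'}|}{|\Upsilon^{T,T'}|}.
\]
These are probability distributions on $\Tab$ and $\Mat$, by Lemmas~\ref{one_step} and~\ref{adapted}. By Proposition~\ref{matrix_count} and \eqref{tableau_count}, each side of \eqref{reversibility} equals $q^{-\sigma(\alpha)-\sigma(\beta)}|\Upsilon_M^{T,T'}|/|\GL_n|$. This proves (i) and (ii). Exchanging $F$ and $F'$ transposes $M$ and exchanges $T$ and $T'$, which proves (iii).
\end{proof}

\section{Triangularity and the classical limit}\label{sec_limit}

\noindent In this section, we prove Theorem~\ref{triangularity} and deduce Theorem~\ref{main}(iv). Column insertion produces large subsets of $\X_M$ without long chains, and such subsets force the powers of $N$ to have large kernels.

\subsection{The classical Burge correspondence}
We use the same conventions as \cite{KT22}.

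\begin{defn}\label{burge}
To insert a letter $x$ into a column of a tableau, place it at the bottom if it exceeds every entry. Otherwise, $x$ \emph{bumps} the smallest entry $y\ge x$: it takes the place of $y$, and $y$ is inserted into the next column.

Given $M$, list the balls of $\X_M$ one column at a time from left to right, going up each column. Start with two empty tableaux. For each ball $b$, insert $\row(b)$ into the first column of the first tableau, and write $\col(b)$ in the corresponding new box of the second. The result is $\Bu(M)=(\Pt(M),\Qt(M))$.
\end{defn}

The map $\Bu$ is a bijection from $\Mat$ to $\Tab$ \cite{Bur74}, \cite[Section A.4.1]{Ful97}. Let $\operatorname{sh}(M)$ denote the common shape of $\Pt(M)$ and $\Qt(M)$. Then
\begin{equation}\label{restriction}
\Pt(M)^{(i)}=\operatorname{sh}(\text{first $i$ rows of $M$}),\qquad
\Qt(M)^{(j)}=\operatorname{sh}(\text{first $j$ columns of $M$}).
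\end{equation}
The second equality is immediate. For the first, note that a letter $>i$ never bumps an entry $\le i$, while a letter $\le i$ acts on the entries $\le i$ just as it would if the larger entries were absent.

The following lemma is part of Greene's theorem \cite{Gre74}. The proof is the usual exchange argument for Knuth relations (cf.\ \cite[Section 3.1]{Ful97}), applied to a whole column at once.

\begin{lem}\label{greene}
Let $\mu=\operatorname{sh}(M)$ and $r\ge1$. Then $\X_M$ has a subset of size $\mu_1+\cdots+\mu_r$ which contains no chain of $r+1$ elements.
\end{lem}

\begin{proof}
Call a word \emph{good} if it has $r$ disjoint, possibly empty, weakly increasing subsequences of total length $\mu_1+\cdots+\mu_r$. Let $w$ be the word of letters inserted in Definition~\ref{burge}, written from right to left, so that its positions correspond to balls. Along a weakly increasing subsequence of $w$, the rows of the balls weakly increase and their columns weakly decrease. Such a subsequence is therefore an antichain of $\X_M$, and it suffices to show that $w$ is good.

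Encode each stage of the algorithm by a word, as follows. First write the part of $w$ not yet inserted. Then write the columns of the current tableau from left to right, each from bottom to top, with the letter being inserted placed just before the column it is about to enter. The first word is $w$. The last word is good, as one sees from the top $r$ rows of $\Pt(M)$. Placing a letter at the bottom of a column leaves the word unchanged, while a bump has the form
\[
u\;x\;c_+\,y\,c_-\;v\quad\longrightarrow\quad u\;c_+\,x\,c_-\;y\;v,
\]
where $x\le y$ and the new column $c_+xc_-$ is strictly decreasing. We show that if the right-hand word is good, then so is the left-hand word.

Take $r$ subsequences witnessing that the right-hand word is good. Each has at most one letter in $c_+xc_-$. The bump only moves $x$ past $c_+$ and $y$ past $c_-$. So they are all subsequences of the left-hand word, unless one of them has the form $u_1zyv_1$, with $z$ in $c_-$, $u_1$ in $u$, and $v_1$ in $v$. In that case $z<x\le y$. If $x$ is unused, replace this subsequence with $u_1xyv_1$. Otherwise $x$ lies in a second subsequence $u_2xv_2$, with $u_2$ in $u$ and $v_2$ in $v$, and we replace the two with $u_2xyv_1$ and $u_1zv_2$. Either way we obtain $r$ disjoint weakly increasing subsequences of the left-hand word with the same total length.
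\end{proof}

\subsection{A bound on ranks}
The next inequality is due to Gansner \cite{Gan81} and Saks \cite{Sak86}; see \cite[Section 6]{BF01}.

\begin{lem}\label{rank_bound}
Let $N$ be an endomorphism satisfying \eqref{support} in a basis $(e_b)$ indexed by a finite poset $\X$. If $S\subseteq\X$ contains no chain of $r+1$ elements, then $\dim\ker(N^r)\ge|S|$.
\end{lem}

\begin{proof}
Let $h(b)\le r$ be the largest size of a chain in $\{a\in S:a\preceq b\}$, and set
\[
L:=\langle N^{h(b)}e_b:b\notin S\rangle.
\]
We claim that $N^te_b\in L$ whenever $t\ge h(b)$, and argue by induction on $t$. If $b\notin S$ and $t=h(b)$, this holds by definition. In every other case, $t\ge1$ and $h(a)\le t-1$ for all $a\prec b$. Then $N^te_b=N^{t-1}(Ne_b)\in L$, by \eqref{support} and induction. Taking $t=r$, we find that $N^r$ has rank at most $\dim L\le|\X|-|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangularity}]
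Take an adapted basis, and let $M'$ consist of the first $i$ rows of $M$. Then $F_i$ has a basis indexed by $\X_{M'}$, in which $N|_{F_i}$ satisfies \eqref{support}. Lemmas~\ref{greene} and~\ref{rank_bound}, together with \eqref{restriction}, give
\[
\dim\ker\big((N|_{F_i})^r\big)\ \ge\ \Pt(M)^{(i)}_1+\cdots+\Pt(M)^{(i)}_r\quad\text{for all }r.
\]
This says that $\JF(N;F)\trianglerighteq\Pt(M)$. The same argument with the first $j$ columns of $M$ gives $\JF(N;F')\trianglerighteq\Qt(M)$.
\end{proof}

\subsection{The limit \texorpdfstring{$q\to0$}{as q tends to 0}}
We finish with a quantitative form of the fact that a triangular doubly stochastic matrix is the identity. The implied constants below depend only on $\alpha$ and $\beta$; in particular, the characteristic of $\field$ plays no role.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iv)}]
For $\tau=(T,T')\in\Tab$, let $f(\tau)$ be the sum of all the numbers $T^{(i)}_1+\cdots+T^{(i)}_r$ and $T'^{(j)}_1+\cdots+T'^{(j)}_r$, for $i\le k$, $j\le l$, and $r\le n$. These numbers determine $\tau$. So by Theorem~\ref{triangularity}, if $\pf_M(\tau)\ne0$ and $\tau\ne\Bu(M)$, then $f(\tau)\ge f(\Bu(M))+1$. Also, \eqref{reversibility} gives $\sum_M\psi(M)\pf_M(\tau)=\tilde\psi(\tau)$. Therefore
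\begin{align*}
\sum_M\sum_{\tau\ne\Bu(M)}\psi(M)\,\pf_M(\tau)
&\le\sum_{M,\tau}\psi(M)\,\pf_M(\tau)\big(f(\tau)-f(\Bu(M))\big)\\
&=\sum_\tau\tilde\psi(\tau)f(\tau)-\sum_M\psi(M)f(\Bu(M)).
\end{align*}
Every weight is $1+O(q)$ and $\Bu$ is a bijection, so the right-hand side is $O(q)$. The terms on the left-hand side are nonnegative, and $\psi(M)\ge1$. Hence $\pf_M(\tau)=O(q)$ for all $\tau\ne\Bu(M)$, and consequently $\pf_M(\Bu(M))=1-O(q)$. The same estimates hold for $\pb_\tau(M)$, because $\pb_\tau(M)=(1+O(q))\,\pf_M(\tau)$ by \eqref{reversibility}.
\end{proof}

\end{document}
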